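\documentclass[aps,prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Josephson rings whose flux is fixed by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article finds all rings of superconducting crystals whose preferred flux
follows from symmetry alone, and all the information about the order parameter
that such rings can give. The point groups and current-phase relations are
arbitrary, and time-reversal symmetry may be broken. The flux is fixed if and
only if the junctions can be matched in pairs related by a current-reversing
symmetry. This excludes every tricrystal ring. The possible values of the flux
are given by a simple group-theoretical rule, and two states that the rule does
not separate cannot be separated, on grounds of symmetry, by any network of
junctions. In particular, networks of a single material are blind to parity, and
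$c$-axis films cannot tell $d_{x^2-y^2}$ from $d_{xy}$. The same rule decides
when a twinned crystal can have a macroscopic invariance group, and counts these
groups. Finally, geometries are proposed that separate all four one-component
even-parity states of a tetragonal superconductor, and that test for $d$-wave
pairing with the smallest possible grain-boundary angles.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Josephson interference experiments have been used to study the order parameter
of the cuprates~\cite{wo93,ts94,ts00}, of UPt$_3$~\cite{st09}, and more recently
of $\beta$-Bi$_2$Pd~\cite{li19,xu24}. They locate the flux at which the free
energy of a ring containing several junctions is lowest. Sometimes this flux can
be predicted from symmetry, and sometimes a model of the junctions is needed as
well (see Ref.~\onlinecite{an96} for a critical review). The composite ring of
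Geshkenbein, Larkin and Barone~\cite{ge87}, the corner SQUID on a tetragonal
crystal~\cite{si92}, and the SQUID proposed by Sauls~\cite{sa94} are of the first
kind. The usual analysis of tricrystal rings is of the second.

Walker and Luettmer-Strathmann~\cite{wl96} showed that a test of the first kind
can be made with one material. Their ring has two tetragonal grains misoriented
by $45^\circ$, joined by two junctions that are mirror images of each other. With
the coupling taken bilinear in the order parameters, it prefers zero flux for
$s$-wave and half a flux quantum for $d$-wave pairing. The experiment was carried
out by Tsuei {\it et al.}~\cite{ts97}. Two limitations were noted in
Ref.~\onlinecite{wl96}: the ring responds in the same way to $d_{x^2-y^2}$ and
$d_{xy}$ states, and its coupling vanishes in the standard model of a strongly
disordered boundary. The same paper, building on
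Refs.~\onlinecite{an87,wa96}, introduced the macroscopic invariance group of a
twinned crystal and worked it out for mixed $s$ and $d$ states in orthorhombic
YBCO (see also Ref.~\onlinecite{wl96b}).

Later work has treated other particular geometries. Volovik~\cite{vo00} related
the flux in a smoothly bent or twisted crystal loop to the phase acquired by the
order parameter under a lattice rotation. Ferguson and Goldbart~\cite{fe11}
found the flux at a bend in a chiral domain wall, and
Refs.~\onlinecite{xi23,yu24} studied twisted planar junctions. Zhang and
Li~\cite{zh25} analyzed rings with any number of grains to first order in the
coupling. They showed that a rotationally symmetric chiral state traps no flux.
To our knowledge, it has not been determined which rings have a flux fixed by
symmetry, or how much the totality of such rings can reveal.

Both questions are answered here. Section~\ref{junc} states the constraints on a
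single junction. Section~\ref{ring} derives a necessary and sufficient condition
on a ring, valid for any current-phase relation and any inductance and in the
presence of thermal phase fluctuations. Section~\ref{dist} gives the main result,
Eq.~(\ref{main}), which lists every flux that symmetry can fix, and shows that no
further information is available. Section~\ref{macro} applies this to twinned
crystals of any symmetry, and Sec.~\ref{geom} gives geometries that remove the two
limitations mentioned above.

As in Ref.~\onlinecite{wl96}, each grain is taken to be large enough to be in a
given uniform bulk state, with only its overall phase free. (Networks with a
freely rotating $d$ vector~\cite{fr26} are therefore not covered.) The junctions
are planar, of equal size, and small compared with the Josephson penetration
depth. No model of their interior is used.

\section{Symmetry of Josephson junctions}\label{junc}

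Let $\Gamma$ be a closed subgroup of $O(3)\times R$, where $R=\{1,{\cal T}\}$ and
${\cal T}$ is time reversal. It specifies which grains may occur. For arbitrary
orientations $\Gamma=O(3)\times R$, for $c$-axis films
$\Gamma=D_{\infty h}\times R$, and for a twinned crystal $\Gamma$ is finite. Put
$\epsilon(\gamma)=-1$ if $\gamma$ contains ${\cal T}$ (i.e., is antiunitary) and
$\epsilon(\gamma)=1$ otherwise. The unitary elements form a subgroup $\Gamma_0$.
All phases below are understood modulo $2\pi$.

For each material $\alpha=1,\ldots,r$, choose a reference crystal with order
parameter $\Psi_\alpha$, which may have any number of components. The operations
that leave the crystal invariant and change $\Psi_\alpha$ only by a
phase~\cite{vo85} form a finite group $M_\alpha$, which we require to lie in
$\Gamma$. For $m,m'\in M_\alpha$,
\begin{equation}\label{kappa}
m\Psi_\alpha=e^{i\kappa_\alpha(m)}\Psi_\alpha ,\qquad
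\kappa_\alpha(mm')=\kappa_\alpha(m)+\epsilon(m)\kappa_\alpha(m') .
\end{equation}
Let $H_\alpha$ be the unitary part of $M_\alpha$. The values of $\kappa_\alpha$
on $H_\alpha$ are what an experiment seeks to determine. For example,
$\kappa(C_4)=\pi$ for a tetragonal $d$-wave state.

Multiplying $\Psi_\alpha$ by $e^{ic}$ subtracts $2c$ from $\kappa_\alpha$ on all
antiunitary elements. If $M_\alpha$ has such elements, we fix one of them,
$t_\alpha$, and arrange that $\kappa_\alpha(t_\alpha)=0$. Every $m\in M_\alpha$ is
then $u$ or $ut_\alpha$ with $u\in H_\alpha$, and
$\kappa_\alpha(m)=\kappa_\alpha(u)$. The order of a crystallographic point
operation divides 12, so $12\kappa_\alpha=0$.

A grain is labeled by its material and by a frame $\gamma\in\Gamma$, and its
state is $e^{i\varphi}\gamma\Psi_\alpha$. The frames $\gamma$ and $\gamma m$
label the same grain. A junction is written
$j=(\alpha,\gamma;\alpha',\gamma';{\bf n})$, where the normal ${\bf n}$ points
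from the first grain to the second. Its equilibrium free energy $E_j(\phi)$ is a
continuous $2\pi$-periodic function of the gauge invariant form of
$\phi=\varphi'-\varphi$. It may contain any harmonics, and it may have several
minima, as when the interface itself breaks time-reversal symmetry~\cite{si95}.

Three moves relate the energies of different junctions. One may apply
$Q\in\Gamma$ to the whole junction, giving
$Qj=(\alpha,Q\gamma;\alpha',Q\gamma';Q{\bf n})$. One may reverse it, giving
$\bar\jmath=(\alpha',\gamma';\alpha,\gamma;-{\bf n})$. Or one may relabel its
grains, giving $j'=(\alpha,\gamma m;\alpha',\gamma'm';{\bf n})$. These yield
\begin{align}
E_{Qj}(\phi)&=E_j(\epsilon(Q)\phi) , \label{r1}\\
E_{\bar\jmath}(\phi)&=E_j(-\phi) , \label{r2}\\
E_{j'}(\phi)&=E_j\bigl(\phi+\epsilon(\gamma')\kappa_{\alpha'}(m')
-\epsilon(\gamma)\kappa_\alpha(m)\bigr) . \label{r3}
\end{align}
Relations of this kind are standard~\cite{ge87,yi93,wl96}, and they are all that
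symmetry requires. An assignment of a function $E_j$ to every junction that obeys
them will be called an {\it admissible law}.

Two junctions are {\it alike} if a sequence of moves relates them with no net
change in the sign of $\phi$. They are {\it opposite} if a sequence relates them
with a net change of sign. Junctions that are alike form a class $C$, and those
opposite to them form a class $C^*$. If the grains are time-reversal invariant,
then $C^*=C$. The relabeling can always be done last, so for $k$ opposite to $j$,
\begin{equation}\label{opp}
E_k(\phi)=E_j(\delta-\phi) ,\qquad
\delta=\epsilon(\gamma)\kappa_\alpha(m)-\epsilon(\gamma')\kappa_{\alpha'}(m') ,
\end{equation}
where the symbols in $\delta$ refer to that last move. Note that $\delta$ does
not depend on the law.

\section{Preferred flux of a ring}\label{ring}

Consider a ring of $N$ grains, each with a chosen frame, and let junction $i$
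lead from grain $i$ to grain $i+1$. The grains may be bent, so the normals are
unrestricted. The flux $\Phi$ through the ring obeys
$2\pi\Phi/\Phi_0=\sum_i\phi_i+2\pi w$ with $w$ an integer, and the energy is
\begin{equation}\label{U}
U=\sum_iE_i(\phi_i)+\frac{E_L}{2}\Bigl(\sum_i\phi_i+2\pi w-x\Bigr)^2 .
\end{equation}
Here $E_L=(\Phi_0/2\pi)^2/L$, $L$ is the self-inductance, and $x\Phi_0/2\pi$ is
the flux from all sources other than the circulating current. At temperature
$\tau=k_BT$ the free energy is $F(x)=-\tau\ln Z(x)$, where $Z$ is $e^{-U/\tau}$
integrated over the $\phi_i$ and summed over $w$. If phase fluctuations are
neglected, $F=\min U$. Poisson summation over $w$ gives
\begin{equation}\label{Z}
Z(x)\propto\sum_{\ell=-\infty}^{\infty}e^{-\tau\ell^2/2E_L}\,e^{-i\ell x}
\prod_iz_i(\ell) ,\qquad
z_i(\ell)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i\ell\phi-E_i(\phi)/\tau} .
\end{equation}
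We say that symmetry {\it fixes} the flux $\beta\Phi_0/2\pi$ if $x=\beta$ is a
global minimum of $F$ for every admissible law.

\subsection{Balanced rings}\label{bal}

Call a ring {\it balanced} if its junctions can be divided into opposite pairs.
For each pair $(j,k)$, Eq.~(\ref{opp}) gives
$z_k(\ell)=e^{i\ell\delta}z_j(\ell)^*$. Hence
\begin{equation}\label{Zbal}
Z(x)\propto\sum_\ell e^{-\tau\ell^2/2E_L}
\Bigl[\prod_{\rm pairs}|z_j(\ell)|^2\Bigr]\cos\ell(x-\beta) ,\qquad
\beta=\sum_{\rm pairs}\delta .
\end{equation}
No coefficient in this series is negative. (This is an elementary analog of the
reflection positivity used by Lieb~\cite{li94} to find an optimal flux.) Thus $F$
is even about $x=\beta$ and has a global minimum there. The minimum is unique
modulo $2\pi$ if no $z_j(1)$ vanishes. Appendix~\ref{appc} shows that symmetry
forces $z_j(1)$ to vanish only for special directions of ${\bf n}$.

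The value $x=\beta$ is also a global minimum when fluctuations are neglected. In
each pair, put $\phi_j$ at a minimum of $E_j$ and put $\phi_k=\delta-\phi_j$. At
$x=\beta$ every term of Eq.~(\ref{U}) then takes its least value. In particular,
if $\beta=0$, the inductive term vanishes in every ground state at $x=0$. A
spontaneous ground-state current of any size therefore excludes $\beta=0$.

\subsection{Unbalanced rings}\label{unbal}

Let $n_C$ be the number of junctions of the ring in class $C$. If the ring is not
balanced, there is a class for which either $C=C^*$ and $n_C$ is odd, or
$C\neq C^*$ and $n_C\neq n_{C^*}$. Put $a=\pi$ in the first case and
$a=\pi/(n_C-n_{C^*})$ in the second. Define $a_j=a$ on $C$, $a_j=-a$ on $C^*$, and
$a_j=0$ on all other classes. Then $a_j$ changes sign under exactly those moves
that change the sign of $\phi$, and its sum around the ring is $\pi$.

It follows that if $E_j(\phi)$ is admissible, so is $E_j(\phi-a_j)$, and this
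replacement has the effect
\begin{equation}\label{shift}
F(x)\rightarrow F(x-\pi) .
\end{equation}
Every law thus has a partner with the same critical currents and a flux
dependence displaced by $\Phi_0/2$. Moreover, the laws $-\cos12\phi$ and
$-\cos(12\phi-a_j)$ are both admissible, since $12\kappa_\alpha=0$. Their minima
lie at $12x=0$ and $12x=\pi$, respectively, so they have none in common.

The discontinuous dependence of these laws on orientation is not essential. Only
finitely many classes occur in the ring, and Eqs.~(\ref{r1})--(\ref{r3}) are
linear. One may therefore interpolate smoothly between those classes and average
over the moves, which form a compact group.

Thus, {\it symmetry fixes the flux of a ring if and only if the ring is
balanced.} For time-reversal invariant grains, each class of boundary must occur
an even number of times. In Ref.~\onlinecite{wl96} it was judged very difficult to
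interpret the existing tricrystal geometries without a model. Equation
(\ref{shift}) shows that this is impossible for any ring with an odd number of
junctions, however symmetric.

\subsection{Disordered junctions}\label{dis}

Nominally equivalent grain boundaries differ in their facets and defects. Suppose
therefore that the $E_i$ in a balanced ring are independent random functions,
with $z_i(1)\neq0$, and that Eq.~(\ref{opp}) holds only in distribution. The
fundamental Fourier component of $Z(x)$ peaks at $b=\sum_i\arg z_i(1)$. For
sinusoidal junctions this is the minimum of $F$.

Let $X$ be the sum of $\arg z_j(1)$ over the first members of the pairs. The sum
over the second members is $\beta-X'$, where $X'$ is an independent copy of $X$.
Averaging over samples gives
\begin{equation}\label{avg}
\langle e^{ib}\rangle=e^{i\beta}\,|\langle e^{iX}\rangle|^2 .
\end{equation}
Disorder can reduce this average but cannot rotate it.

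For time-reversal invariant grains and nonmagnetic disorder, each $E_i$ is even
and $b$ is $0$ or $\pi$. The probability that $b=\beta$ is then
$\frac12(1+|\langle e^{iX}\rangle|^2)\geq\frac12$. Thus, if $\beta=0$, no
disorder of this kind can make half-quantum rings more probable than ordinary
ones. The bound is reached when some junction is equally likely to have either
sign.

\section{Symmetries that can be distinguished}\label{dist}

Let $S$ be the subgroup of $\Gamma_0$ generated by the commutators of unitary
elements and the squares of antiunitary elements of $\Gamma$. Appendix~\ref{appa}
shows that every additive character of the abelian group $\Gamma_0/S$ extends to
a phase function $\lambda$ on $\Gamma$ satisfying
\begin{equation}\label{lam}
\lambda(\gamma\gamma')=\lambda(\gamma)+\epsilon(\gamma)\lambda(\gamma') ,
\end{equation}
and that every solution of this equation vanishes on $S$. Given such a $\lambda$
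and a law $E$ admissible for the functions $\kappa_\alpha$, define
\begin{equation}\label{twist}
E^\lambda_j(\phi)=E_j\bigl(\phi+\lambda(\gamma')-\lambda(\gamma)\bigr) .
\end{equation}
The added phase is multiplied by $\epsilon(Q)$ under the first move and changes
sign under the second. Under the third it increases by
$\epsilon(\gamma')\lambda(m')-\epsilon(\gamma)\lambda(m)$. Hence $E^\lambda$ is
admissible for the functions $\kappa_\alpha+\lambda$. The two laws differ only by
a redefinition of the phase of each grain, so they give the same free energy for
every network and every applied flux. The same is true of the rephasing needed to
restore the convention $\kappa_\alpha(t_\alpha)=0$.

\subsection{Possible values of the flux}

By Eqs.~(\ref{opp}) and (\ref{Zbal}), the phase $\beta$ of a balanced ring is a sum
of terms $\pm\kappa_\alpha(u)$ with $u\in H_\alpha$. Let $h_\alpha$ be the
product, in any order, of the corresponding elements $u^{\pm1}$ for material
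$\alpha$. Then $\beta=\sum_\alpha\kappa_\alpha(h_\alpha)$. The $h_\alpha$ are
determined by the moves that pair the junctions, and do not depend on the
functions $\kappa_\alpha$.

We may therefore learn about the $h_\alpha$ by evaluating the same ring for
fictitious materials. The law $-\cos\phi$ is admissible for $\kappa_\alpha=0$ and
has its only minimum at $x=0$. Its transform (\ref{twist}) is admissible for
$\kappa_\alpha=\lambda$ and has the same $F$. Section~\ref{bal} then requires
\begin{equation}
0=\sum_\alpha\lambda(h_\alpha)=\lambda(h_1h_2\cdots h_r) .
\end{equation}
This holds for every character of $\Gamma_0/S$, so $h_1h_2\cdots h_r$ lies in $S$.
Conversely, Appendix~\ref{appb} constructs a balanced ring for any $h_\alpha$
whose product lies in $S$. Thus, {\it the fluxes $\beta\Phi_0/2\pi$ of balanced
rings are precisely those given by}
\begin{equation}\label{main}
\beta=\sum_{\alpha=1}^r\kappa_\alpha(h_\alpha) ,\qquad
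h_\alpha\in H_\alpha ,\qquad h_1h_2\cdots h_r\in S .
\end{equation}
For one material they are the values of $\kappa$ on $H\cap S$.

It might be hoped that more could be learned by comparing several unbalanced
rings, or by measuring current-phase relations. Consider two hypotheses
$\kappa_\alpha$ and $\kappa'_\alpha$ with the same groups $M_\alpha$, for example
two real one-dimensional representations of a point group. Suppose that they give
the same value in Eq.~(\ref{main}) for every allowed choice of the $h_\alpha$.

Their difference is then a character of $H_1\times\cdots\times H_r$ that vanishes
on the kernel of the product map into $\Gamma_0/S$. It therefore defines a
character of the image, which extends to $\Gamma_0/S$. Hence
$\kappa'_\alpha=\kappa_\alpha+\lambda$ for a single solution $\lambda$ of
Eq.~(\ref{lam}), up to rephasing of the $\Psi_\alpha$. Equation~(\ref{twist}) is
now a one-to-one correspondence between the admissible laws of the two
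hypotheses. Thus, {\it if no balanced ring separates the hypotheses, any set of
equilibrium measurements on junction networks that is compatible with one is
compatible with the other.}

\subsection{Examples}

If $\Gamma=K\times R$, then $S$ is generated by the squares of the elements of
$K$, since $bcb^{-1}c^{-1}=b^2(b^{-1}c)^2c^{-2}$.

For arbitrary orientations, $K=O(3)$ and $S=SO(3)$. Rings of one material measure
$\kappa$ on every proper rotation in $H$, and on nothing else. An even-parity
state and the odd-parity state obtained by multiplying it by a pseudoscalar are
indistinguishable. Any inference about parity from polycrystalline rings such as
those of Ref.~\onlinecite{li19} must therefore use information other than
symmetry. If a conventional centrosymmetric superconductor is added, $h_1$ and
$h_2$ can both be the inversion. This is the composite ring of
Refs.~\onlinecite{ge87,xu24}, whose second material is now seen to be necessary.

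For $c$-axis films, $K=D_{\infty h}$ and $S$ consists of the rotations about the
$c$ axis. For a tetragonal material only $\kappa(C_4)$ can be measured. The
ambiguity between $d_{x^2-y^2}$ and $d_{xy}$ found in Ref.~\onlinecite{wl96} is
thus shared by every network made from such a film, as is the ambiguity between
$s$ and $g_{xy(x^2-y^2)}$.

For a chiral film with the same chirality in all grains, $\Gamma$ is generated by
the rotations about the normal, the reflection $\sigma_h$ in the film plane, and
${\cal T}\sigma_v$, where $\sigma_v$ is a vertical reflection. Here $\Gamma_0$ is
abelian and every antiunitary element squares to the identity, so $S$ is trivial.
Every balanced ring prefers zero flux. For balanced rings, this extends the result
of Zhang and Li~\cite{zh25} to arbitrary crystal anisotropy and arbitrary
harmonics. For unbalanced rings, Eq.~(\ref{shift}) shows that crystal symmetry
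alone cannot give such an extension.

\section{Macroscopic symmetry of twinned crystals}\label{macro}

Let $\Gamma$ be the finite group that permutes the twins of one material. (As in
Ref.~\onlinecite{wl96}, the small tilt between neighboring twins is ignored.) Let
the permitted twin boundaries be closed under the three moves and connect all
types of twin, and let each boundary have a single energy minimum.

The macroscopic invariance group of Ref.~\onlinecite{wl96} presupposes that each
type of twin can be given a definite state,
\begin{equation}\label{twin}
e^{-i\lambda(\gamma)}\gamma\Psi ,\qquad \lambda(1)=0 ,
\end{equation}
such that every permitted boundary is at its minimum, whatever the twinning
pattern. Since the frames $1$ and $m$ label the same twin, $\lambda=\kappa$ on
$M$.

Because the boundaries connect all twins, such an assignment is unique up to an
overall phase. Applying $Q\in\Gamma$ gives another such assignment, so that
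\begin{equation}
-\epsilon(Q)\lambda(\gamma)=\nu(Q)-\lambda(Q\gamma)
\end{equation}
with $\nu(Q)$ independent of $\gamma$. Setting $\gamma=1$ gives $\nu=\lambda$.
Hence $\lambda$ obeys Eq.~(\ref{lam}), and the macroscopic invariance group
consists of the operations $e^{-i\lambda(Q)}Q$. Conversely, if a solution of
Eq.~(\ref{lam}) equals $\kappa$ on $M$, the admissible law
$-\cos[\phi+\lambda(\gamma')-\lambda(\gamma)]$ has the states (\ref{twin}) as its
minimum.

By Appendix~\ref{appa}, such a solution exists exactly when $\kappa$ defines a
character of $HS/S$. Two extensions of this character differ by a character of
$\Gamma_0/HS$. Thus, {\it a macroscopic invariance group exists for some choice
of boundary energies if and only if}
\begin{equation}\label{exist}
\kappa(h)=0\quad\text{for all } h\in H\cap S ,
\end{equation}
{\it and the number of possible macroscopic symmetries is then the index of $HS$
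in $\Gamma_0$.} Groups that differ only by the overall phase of the state are not
counted separately. If Eq.~(\ref{exist}) fails, Appendix~\ref{appb} gives a closed
sequence of permitted boundaries that prefers the same nonzero flux for every
choice of energies.

For YBCO, $H=D_{2h}$ and $\kappa=0$. If the twins are related by a reflection,
$\Gamma_0=D_{4h}$ and there are two macroscopic symmetries. If they are related
only by a reflection combined with ${\cal T}$, then $\Gamma_0=D_{2h}$ and there is
one. These correspond to the even, odd and ${\cal T}\sigma$ boundaries of
Ref.~\onlinecite{wl96}.

For other states the condition is a real restriction. In orthorhombic twins of a
tetragonal parent, $S=\{1,C_{2z}\}$. Four of the eight representations of
$D_{2h}$, namely $yz$, $zx$, $x$ and $y$, are odd under $C_{2z}$ and have no
macroscopic invariance group. For them, a loop around a right-angled corner
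between $(110)$ and $(\bar110)$ boundaries prefers $\Phi_0/2$. This is the case
$p=2$, $k=1$ of the next section, and is a discrete counterpart of the
strain-induced half vortex of Ref.~\onlinecite{fi23}.

In tetragonal twins of a cubic parent with point group $O_h$, $S$ is the rotation
group of the tetrahedron. Then $H\cap S$ consists of the identity and the twofold
rotations about the cube axes, and $HS=O_h$. The $s$ and $d_{x^2-y^2}$ states each
have exactly one possible macroscopic symmetry, whereas the $d_{xy}$ and $g$
states have none.

\section{Proposed geometries for ring experiments}\label{geom}

Let $C_p\in H$ be a rotation by $2\pi/p$, and consider a film whose normal is the
axis of $C_p$. Choose a positive integer $k$. Put $\omega=\pi/kp$, and let $Q$ be
a rotation by $\omega$ about the normal combined with time reversal.

Divide an annulus by $2k$ radial boundaries at the polar angles
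$0,\omega,\ldots,(2k-1)\omega$. Give the large sector the frame $1$, and the
successive wedges the frames $Q,Q^2,\ldots,Q^{2k-1}$. For a time-reversal
invariant state, each wedge is simply rotated by $\omega$ from the one before. The
angle between the first boundary and the crystal axes is arbitrary. For all but
finitely many values of this angle the bilinear coupling is allowed
(Appendix~\ref{appc}).

Each junction is the image under $Q$ of the preceding one, so consecutive
junctions form $k$ opposite pairs. Only the last junction needs relabeling, from
the frame $Q^{2k}=C_p$ to the frame $1$. Equation~(\ref{opp}) with $m'=C_p^{-1}$
gives
\begin{equation}\label{fan}
\beta=\kappa(C_p) .
\end{equation}
This argument uses only time reversal and rotations about the normal, so it is
unaffected by the difference between the two faces of a film on a substrate. With
$k=1$, it shows that planar two-junction rings suffice to obtain everything that
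symmetry can reveal in networks of one material.

\subsection{Tetragonal superconductors}

Three choices of the normal are listed in Table~\ref{tab1}. The first gives the
same information as the ring of Ref.~\onlinecite{wl96}. In the other two, the $c$
axis lies in the plane of the film, and one quadrant of the ring is rotated by
$90^\circ$ relative to the rest. Any two columns distinguish all four states. In
particular, half a flux quantum in the $[001]$ and $[110]$ rings singles out
$d_{x^2-y^2}$ among them, without a junction model or a second material.

\begin{table}[h]
\caption{Preferred flux, in units of $\Phi_0$, of two-junction rings ($k=1$) for
the one-component even-parity states of $D_{4h}$. The angle $\omega$ is both the
opening of the wedge and its misorientation. The odd-parity partner of each state
has the same entries.}\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
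Film normal & $[001]$ & $[100]$ & $[110]$\\
$\omega$ & $45^\circ$ & $90^\circ$ & $90^\circ$\\ \hline
$s$ ($A_{1g}$) & 0 & 0 & 0\\
$g_{xy(x^2-y^2)}$ ($A_{2g}$) & 0 & 1/2 & 1/2\\
$d_{x^2-y^2}$ ($B_{1g}$) & 1/2 & 0 & 1/2\\
$d_{xy}$ ($B_{2g}$) & 1/2 & 1/2 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Low-angle boundaries}

In a $c$-axis film of a tetragonal $d$-wave superconductor, the ring above has
$N=2k$ boundaries of misorientation $90^\circ/N$ and prefers $\Phi_0/2$. To see
whether smaller angles are possible, consider the law
\begin{equation}\label{dirty}
E_j(\phi)=-{\rm Re}\bigl[e^{i\phi}\langle\gamma\Psi|\gamma'\Psi\rangle\bigr]
=-\cos2\theta\,\cos\phi .
\end{equation}
The bracket is the overlap of normalized second-harmonic gap functions, and the
last form applies to frames that differ by a rotation $\theta$. The first form
shows that the law is admissible. It is the usual expression for a strongly
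disordered boundary~\cite{ts94,ts00}.

In any ring, take the misorientations $\theta_i$ between $-45^\circ$ and
$45^\circ$. Their sum is a multiple of $90^\circ$. If
$\sum_i|\theta_i|<90^\circ$, the sum is zero and every $|\theta_i|<45^\circ$. The
successively rotated frames then close without relabeling, all the factors
$\cos2\theta_i$ are positive, and the only minimum is at $x=0$.

Thus, a ring of $N$ junctions in which symmetry fixes half a flux quantum must
contain a boundary of at least $90^\circ/N$, and the proposed ring attains this
bound. Two junctions always require $45^\circ$, where Eq.~(\ref{dirty}) vanishes.
Four boundaries of $22.5^\circ$ give the shortest ring that avoids this
difficulty.

\subsection{Chiral states}

If $C_p\Psi=e^{-2\pi i\mu/p}\Psi$ with $\mu$ an integer, Eq.~(\ref{fan}) gives the
flux $-\mu\Phi_0/p$. Thirds, quarters and sixths of a flux quantum can therefore
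occur. These fractions are familiar from the continuum treatments of
Refs.~\onlinecite{vo00,fe11}. Here they hold for abrupt grain boundaries with any
anisotropy and any current-phase relation. The wedge must have the chirality
opposite to that of the rest of the ring, and any flux from spontaneous edge
currents must be included in $x$.

\section{Conclusions}\label{conc}

The preferred flux of a ring of uniform superconducting grains is fixed by
symmetry exactly when its junctions form opposite pairs. The flux is then given by
Eq.~(\ref{main}), independently of the current-phase relations, the inductance and
thermal phase fluctuations. States with the same groups $M_\alpha$ that this
formula does not separate have identical sets of admissible networks. The
classification therefore cannot be extended by a better choice of geometry.

For twinned crystals, the same subgroup $H\cap S$ decides whether a macroscopic
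invariance group is possible. For tetragonal crystals, two planar rings identify a
one-component order parameter up to its parity, which requires a second material.

These results locate the minimum of the free energy but say nothing about its
depth, which depends on the critical currents. For states with several domains,
they apply to a specified domain in each grain. They also do not count against
interpretations based on a well-tested microscopic model of the junctions. They
identify the conclusions that can be reached without one.

\appendix

\section{Extension of characters}\label{appa}

Two standard facts about an abelian group are used in this article. A character
of a subgroup extends to the whole group, and only the identity is annihilated by
all characters. They apply to $\Gamma_0/S$, since $S$ contains the commutator
subgroup of $\Gamma_0$.

A solution of Eq.~(\ref{lam}) is additive on $\Gamma_0$ and so vanishes on
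commutators. For antiunitary $a$ it gives
$\lambda(a^2)=\lambda(a)-\lambda(a)=0$. It therefore vanishes on $S$.

Conversely, let $\lambda$ be a character of $\Gamma_0$ that vanishes on $S$. If
$\Gamma=\Gamma_0$ there is nothing to prove. Otherwise, fix an antiunitary $t$ and
define $\lambda(ut)=\lambda(u)+c$ for $u\in\Gamma_0$, with any constant $c$. The
identity $(tu)^2=(tut^{-1})t^2u$ gives $\lambda(tut^{-1})=-\lambda(u)$. Hence
\begin{align}
\lambda(ut\,u')&=\lambda(u\,tu't^{-1}\,t)=\lambda(u)-\lambda(u')+c
=\lambda(ut)-\lambda(u') ,\\
\lambda(ut\,u't)&=\lambda(u\,tu't^{-1}\,t^2)=\lambda(u)-\lambda(u')
=\lambda(ut)-\lambda(u't) .
\end{align}
This is Eq.~(\ref{lam}) for an antiunitary first factor. The case of a unitary
first factor is immediate.

Finally, Eq.~(\ref{lam}) gives $\lambda(ut)=\lambda(u)+\lambda(t)$. Two solutions
that agree on the unitary elements, whether of $\Gamma$ or of $M_\alpha$, thus
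differ only by a constant on the antiunitary ones. Such a constant corresponds to
a change in the overall phase of the state.

\section{Construction of balanced rings}\label{appb}

Let the available junctions be any set that is closed under the three moves and
connects all grains. It may consist, for example, only of twin boundaries. For
each $s\in\Gamma$, choose a chain $P_s$ of available junctions that leads from
material 1 in the frame $1$ to material 1 in the frame $s$. A bar denotes a chain
traversed backwards.

For antiunitary $a$, and for unitary $b$ and $c$, form the chains
\begin{equation}
P_a,\ aP_a\qquad\text{and}\qquad
P_b,\ bP_c,\ \overline{bcb^{-1}P_b},\ \overline{bcb^{-1}c^{-1}P_c} .
\end{equation}
The first passes through the frames $1$, $a$, $a^2$. The second passes through
$1$, $b$, $bc$, $bcb^{-1}$, $bcb^{-1}c^{-1}$. In both, the junctions form opposite
pairs with $\delta=0$.

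Such chains can be joined by applying to each the final frame reached so far.
That frame is unitary, so the pairing and the values of $\delta$ are unchanged.
Thus every $s\in S$ is the final frame of a fully paired chain with all
$\delta=0$.

Now let $h_1h_2\cdots h_r\in S$. For each $\alpha\geq2$, choose a chain
$W_\alpha$ from material 1 to material $\alpha$, both in the frame $1$, and follow
it by $\overline{h_\alpha^{-1}W_\alpha}$. The second part starts in the frame
$h_\alpha^{-1}$ of material $\alpha$, which is relabeled to $1$ by $m=h_\alpha$.
The result is a fully paired chain with $\sum\delta=\kappa_\alpha(h_\alpha)$,
ending in material 1 in the frame $h_\alpha^{-1}$.

Joining these chains in the order $\alpha=r,\ldots,2$ leads to the frame
$(h_2\cdots h_r)^{-1}$. Append the chain for $s=h_2\cdots h_rh_1$, which lies in
$S$ because $\Gamma_0/S$ is abelian. The final frame is now $h_1$. Relabeling it
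by $m'=h_1^{-1}$ closes the ring and adds $\kappa_1(h_1)$ to $\sum\delta$. This
gives Eq.~(\ref{main}).

\section{Existence of a bilinear coupling}\label{appc}

Suppose that a sequence of moves takes $j$ into itself, keeps the sign of $\phi$,
and shifts $\phi$ by a nonzero amount. Then $z_j(1)=0$ for every law.

If there is no such sequence, all sign-changing sequences from $j$ to itself have
the same $\delta$, since two different values would combine into a nonzero shift.
The energy $E_j=-\cos(\phi-\delta/2)$ is then consistent with
Eqs.~(\ref{r1})--(\ref{r3}), and the moves carry it unambiguously to all related
junctions. (If there is no sign-changing sequence, $\delta$ is arbitrary.) It is
therefore enough to exclude nonzero shifts.

A sign-preserving sequence from $j$ to itself uses one of two kinds of operation.
The first is unitary and preserves both grains and ${\bf n}$. The second is
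antiunitary, exchanges the grains and reverses ${\bf n}$. Only finitely many
operations preserve or exchange two given grains. For ${\bf n}$ outside finitely
many lines and planes, the only candidates are thus the identity and ${\cal T}I$,
where $I$ is the inversion. If ${\bf n}$ is confined to the plane of a film, then
apart from finitely many directions the only further candidates are $\sigma_h$
and ${\cal T}C_2$, with $C_2$ about the film normal.

Let $g$ be ${\cal T}I$ or ${\cal T}C_2$, and let it exchange grains with states
$\Psi$ and $\Psi'$, so that $g\Psi=e^{ic}\Psi'$. Since $g$ is antiunitary and
$g^2=1$, also $g\Psi'=e^{ic}\Psi$. The phases $(\varphi,\varphi')$ are mapped to
$(c-\varphi',c-\varphi)$, and their difference is unchanged.

In the rings of Sec.~\ref{geom}, $\sigma_h$ commutes with $Q$. If it belongs to
$H$, it has the same eigenvalue $\pm1$ in every grain and produces no shift
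either. A bilinear coupling is therefore allowed for generic normals, both in
three dimensions and in these planar rings.

\begin{thebibliography}{99}
\bibitem{wo93} D. A. Wollman, D. J. Van Harlingen, W. C. Lee, D. M. Ginsberg, and
A. J. Leggett, Phys. Rev. Lett. {\bf 71}, 2134 (1993).
\bibitem{ts94} C. C. Tsuei {\it et al.}, Phys. Rev. Lett. {\bf 73}, 593 (1994).
\bibitem{ts00} C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. {\bf 72}, 969 (2000).
\bibitem{st09} J. D. Strand, D. J. Van Harlingen, J. B. Kycia, and W. P. Halperin,
Phys. Rev. Lett. {\bf 103}, 197002 (2009).
\bibitem{li19} Y. Li, X. Xu, M.-H. Lee, M.-W. Chu, and C. L. Chien, Science
{\bf 366}, 238 (2019).
\bibitem{xu24} X. Xu, Y. Li, and C. L. Chien, Phys. Rev. Lett. {\bf 132}, 056001
(2024).
\bibitem{an96} J. Annett, N. Goldenfeld, and A. J. Leggett, arXiv:cond-mat/9601060.
\bibitem{ge87} V. B. Geshkenbein, A. I. Larkin, and A. Barone, Phys. Rev. B
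{\bf 36}, 235 (1987).
\bibitem{si92} M. Sigrist and T. M. Rice, J. Phys. Soc. Jpn. {\bf 61}, 4283 (1992).
\bibitem{sa94} J. A. Sauls, Adv. Phys. {\bf 43}, 113 (1994).
\bibitem{wl96} M. B. Walker and J. Luettmer-Strathmann, Phys. Rev. B {\bf 54}, 588
(1996).
\bibitem{ts97} C. C. Tsuei {\it et al.}, Nature {\bf 387}, 481 (1997).
\bibitem{an87} A. F. Andreev, JETP Lett. {\bf 46}, 584 (1987).
\bibitem{wa96} M. B. Walker, Phys. Rev. B {\bf 53}, 5835 (1996).
\bibitem{wl96b} M. B. Walker and J. Luettmer-Strathmann, arXiv:cond-mat/9608141.
\bibitem{vo00} G. E. Volovik, Proc. Natl. Acad. Sci. USA {\bf 97}, 2431 (2000);
arXiv:cond-mat/9911486.
\bibitem{fe11} D. G. Ferguson and P. M. Goldbart, arXiv:1011.2765.
\bibitem{xi23} J. Xiao, Y. Vituri, and E. Berg, arXiv:2306.11674.
\bibitem{yu24} A. C. Yuan and S. A. Kivelson, arXiv:2404.11657.
\bibitem{zh25} J. Zhang and Y. Li, arXiv:2509.24581.
\bibitem{fr26} G. R. Frazier, C. Lelievre, and Y. Li, arXiv:2604.24734.
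\bibitem{vo85} G. E. Volovik and L. P. Gor'kov, Sov. Phys. JETP {\bf 61}, 843
(1985).
\bibitem{si95} M. Sigrist, D. B. Bailey, and R. B. Laughlin, Phys. Rev. Lett.
{\bf 74}, 3249 (1995).
\bibitem{yi93} S. Yip, J. Low Temp. Phys. {\bf 91}, 203 (1993).
\bibitem{li94} E. H. Lieb, Phys. Rev. Lett. {\bf 73}, 2158 (1994).
\bibitem{fi23} M. H. Fischer, P. A. Lee, and J. Ruhman, Phys. Rev. B {\bf 108},
L180505 (2023).
\end{thebibliography}

\end{document}
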